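\documentclass[a4paper,11pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[colorlinks]{hyperref}

\theoremstyle{plain}
\newtheorem{teo}{Theorem}[section]
\newtheorem{prop}[teo]{Proposition}
\newtheorem{cor}[teo]{Corollary}
\newtheorem{lem}[teo]{Lemma}
\newtheorem{theoremalpha}{Theorem}
\renewcommand{\thetheoremalpha}{\Alph{theoremalpha}}
\theoremstyle{definition}
\newtheorem{notations}[teo]{}
\numberwithin{equation}{section}

\newcommand{\bbC}{\mathbb C}
\newcommand{\bbH}{\mathbb H}
\newcommand{\bbP}{\mathbb P}
\newcommand{\bbQ}{\mathbb Q}
\newcommand{\bbZ}{\mathbb Z}
\newcommand{\cC}{\mathcal C}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\newcommand{\cO}{\mathcal O}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\Gm}{\mathbb G_m}
\newcommand{\wt}{\widetilde}
\newcommand{\ov}{\overline}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Aut}{Aut}
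\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Bun}{Bun}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\disc}{disc}

\title{A Franchetta theorem for semistable principal bundles on the universal curve}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For any complex reductive group $G$ and any genus $g$ such that $g-1$ is sufficiently divisible, we classify up to fiberwise S-equivalence the principal $G$-bundles on the universal curve that are semistable on every fiber. They all come from the canonical bundle through a central cocharacter of $G$.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The Franchetta conjecture says that the only line bundles that can be chosen algebraically on all curves of genus $g\geq 3$ are the powers of the canonical bundle. Its weak form concerns line bundles on the universal curve $\pi:\cC_g\to\cM_g$, and it was deduced by Arbarello-Cornalba \cite{AC87} from a theorem of Harer \cite{Har83}. Its strong form concerns rational sections of the universal Picard variety, and it is due to Mestrano \cite{Mes87} and, in positive characteristic, to Schr\"oer \cite{Sch03}. Recent work in the same spirit treats torsors under the universal Jacobian \cite{Ma26} and rational sections of the universal Kummer variety \cite{Voi26}.

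For a reductive group $G$, the universal Picard variety is replaced by the universal moduli stack of $G$-bundles $\Phi_G:\Bun_{G,g}\to\cM_g$. Fringuelli-Viviani \cite{FV} determined the line bundles on this stack, and the weak Franchetta conjecture is one of their main inputs. That conjecture describes the sections of $\Phi_G$ when $G$ is a torus. As far as we know, the sections of $\Phi_G$ with values in the semistable locus have not been described for any non-abelian $G$ in any genus $g\geq 3$. Even for $G=\SL_2$, this leaves the basic question: can one choose algebraically a stable bundle on every curve?

The aim of this paper is to describe these sections, over $\bbC$, for \emph{every reductive group} and for all the genera in an arithmetic progression that depends only on $\dim G$.

A section of $\Phi_G$ is a $G$-bundle $P$ on $\cC_g$, and we write $P_C$ for its restriction to a curve $C$. A cocharacter $\nu:\Gm\to G$ turns the canonical bundle $\omega_C$ into a $G$-bundle $\omega_C^\nu$, which is semistable if $\nu$ is central. We say that $P$ is \emph{tautological} if there is a central cocharacter $\nu$ such that, for every $C$, the bundle $P_C$ is semistable and S-equivalent to $\omega_C^\nu$. For a vector bundle, this means that every $P_C$ is an iterated extension of one fixed power of $\omega_C$.

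Our main result is the following non-abelian version of the weak Franchetta conjecture.

\begin{theoremalpha}\label{T:A}(see Theorem \ref{T:red})
For every $r\geq 1$ there is an integer $N(r)$ with the following property. Let $G$ be a reductive group of dimension at most $r$ and let $g>1$ satisfy $g\equiv 1 \bmod N(r)$. For a $G$-bundle $P$ on $\cC_g$, the following are equivalent:
\begin{enumerate}
\item $P_C$ is semistable for every curve $C$;
\item $P_C$ is semistable for every curve $C$ that is a Galois cover of $\bbP^1$;
\item $P$ is tautological.
\end{enumerate}
\end{theoremalpha}

No assumption is made on the Chern classes of $P$. The closest non-abelian results that we know of concern \emph{flat} sections, i.e., representations of the surface group with finite orbit under the mapping class group, see \cite{BKMS18} and Landesman-Litt \cite{LL24}. An algebraic section has no reason to be flat, and flatness is in effect what has to be proved here. Theorem \ref{T:A} can also be read as a rigidity statement of the kind proposed by Farb \cite{Far23}.

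The next result spells out two consequences for vector bundles. The second one is analogous to Van de Ven's theorem \cite{VdV72} on uniform bundles on projective space.

\begin{theoremalpha}\label{T:B}(see Corollary \ref{C:stable})
Let $r\geq 2$ and let $g>1$ satisfy $g\equiv 1\bmod N(r^2)$.
\begin{enumerate}
\item For any degree $d$, the universal moduli space $\mathcal U_g(r,d)\to\cM_g$ of stable vector bundles of rank $r$ and degree $d$ has no section.
\item If a vector bundle of rank $r$ on $\cC_g$ has the same Harder-Narasimhan polygon on all curves, then on each curve it is an iterated extension of powers of the canonical bundle.
\end{enumerate}
\end{theoremalpha}

For constructions that commute with \'etale covers, the conclusion holds in every genus.

\begin{theoremalpha}\label{T:C}(see Corollary \ref{C:etale})
Fix $r$. Suppose that for each $g\geq 2$ we are given a vector bundle $E$ of rank $r$ on $\cC_g$, semistable on all curves, and that $f^*E_C$ is S-equivalent to $E_{C'}$ for every \'etale cover $f:C'\to C$. Then all these bundles are tautological.
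\end{theoremalpha}

The proof of Theorem \ref{T:A} rests on a property of the Hodge line bundle $\lambda$, which also gives a statement valid in arbitrary rank.

\begin{theoremalpha}\label{T:D}(see Theorem \ref{T:Hodge} and Corollary \ref{C:anyrank})
Assume that $g\equiv 1\bmod 256$ and $g>257$.
\begin{enumerate}
\item No non-zero power of $\lambda$ is trivial on the locus of Galois covers of $\bbP^1$ in $\cM_g$.
\item A vector bundle of any rank on $\cC_g$ that is semistable of degree zero on all curves, and that descends to the coarse moduli space of $\cC_g$, is tautological.
\end{enumerate}
\end{theoremalpha}

We now explain how Theorem \ref{T:A} is proved. Passing to the adjoint bundle, we may consider a vector bundle $E$ of degree zero on the fibers. As in Mumford's computation of the Picard group of $\cM_{1,1}$ \cite{Mum65}, we look at curves with automorphisms. An automorphism of $C$ that fixes a point $x$ acts on the fiber of $E_C$ at $x$, and we call this action the \emph{local monodromy}. By degenerating to stable curves with many identical tails, we show that the local monodromy depends only on the rotation angle at $x$, provided that the numbers of fixed points are sufficiently divisible (see \S\ref{SS:period}). Dirichlet's approximation theorem then gives an order $m$ for which the local monodromy is close to the identity. Applying the Narasimhan-Seshadri theorem to a Galois cover of $\bbP^1$ with ramification indices $(2,m,m,m)$, we deduce that the local monodromy of order two is trivial (see \S\ref{SS:four}). It follows that $E_C$ is trivial along a certain family $\cZ'$ of Galois covers of $\bbP^1$. Now $\pi_*\ch_2(E)$ is a multiple of $\lambda$ that vanishes on $\cZ'$, while a computation with Ciani quartics shows that $\lambda$ has infinite order there (see \S\ref{S:Hodge}). So $\pi_*\ch_2(E)=0$, and we conclude by the equality case of Bogomolov's inequality (see \S\ref{S:vect}).

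Finally, we comment on the hypotheses. Theorem \ref{T:A} fails for vector bundles of rank $g-1$, for rational sections, and for curves with three marked points (see \S\ref{SS:ex}). The congruence on $g$, on the other hand, is a limitation of our method: it supplies the symmetric curves that we use, and the integer $N(r)$ that we obtain is very large. We do not know whether Theorem \ref{T:A} holds for all $g$ large with respect to $r$, or whether it holds on the finite \'etale covers of $\cM_g$.

\subsection*{Notations}

\begin{notations}
We work over $\bbC$. A \emph{curve} is smooth, projective and connected, unless it is called stable. Reductive groups are connected. We write $\bbH$ for the upper half plane and $o(\gamma)$ for the order of an element $\gamma$ of a group.
\end{notations}

\begin{notations}
Both $\cM_g$ and $\cC_g=\cM_{g,1}$ are stacks. Hence, for a vector bundle $E$ on $\cC_g$, the bundle $E_C$ is $\Aut(C)$-equivariant, and its fiber $E_{C,x}$ at $x$ is a representation of $\Aut(C,x)$. The \emph{degree} of $E$ is the degree of $E_C$. A vector bundle on a curve is \emph{unipotent} if it is an iterated extension of trivial line bundles.
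\end{notations}

\section{Preliminaries}

\subsection{Semistable bundles}\label{SS:ss}

We will use the following facts about a $G$-bundle $P$ on a curve, with $G$ reductive (see \cite{Ram96, RR84}). The bundle $P$ is semistable if and only if the degree zero vector bundle $\ad(P)$ is. In that case $P$ is S-equivalent to a unique polystable bundle $\gr P$. Moreover, if the connected center of $G$ acts on a representation $W$ through a character, then the associated vector bundle $P_W$ is semistable and $\gr(P_W)\cong(\gr P)_W$.

The next Lemma is the equivariant form of the theorem of Narasimhan-Seshadri \cite{NS65}.

\begin{lem}\label{L:NS}
Let $\Gamma$ be a cocompact Fuchsian group, let $\Pi\subset \Gamma$ be a torsion-free normal subgroup of finite index, and let $F$ be a $\Gamma/\Pi$-equivariant semistable bundle of rank $r$ and degree zero on $\bbH/\Pi$. Then there is a homomorphism $\rho:\Gamma\to \mathrm U(r)$ such that, whenever $\sigma\in\Gamma$ fixes $z\in\bbH$, the matrix $\rho(\sigma)$ is conjugate to the action of $\sigma$ on the fiber of $F$ at the image of $z$.
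\end{lem}
\begin{proof}
The socle filtration of $F$ is equivariant, and passing to its graded bundle does not change the representations of the stabilizers on the fibers. So we may assume that $F$ is polystable, hence unitary flat. Holomorphic maps between unitary flat bundles are flat, so $\Gamma/\Pi$ preserves the connection. After averaging, it also preserves a flat metric. Take for $\rho$ the action of $\Gamma$ on the flat sections over $\bbH$.
\end{proof}

\subsection{Actions of cyclic groups}

Let $H$ be a finite cyclic group, written additively, acting faithfully on a curve $C$ of genus $g$. The \emph{monodromy} of a point of $C$ is the generator $\gamma$ of its stabilizer that acts on the tangent line by $\exp(2\pi i/o(\gamma))$. The \emph{type} of the action is the formal sum $\tau=\sum_{\gamma\neq 0}\tau_\gamma[\gamma]$, where $\tau_\gamma$ is the number of orbits with monodromy $\gamma$. We set $[0]:=0$. If $C/H$ has genus $h$, then
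\begin{equation}\label{E:RH}
2g-2=|H|\Big(2h-2+\sum_\gamma\tau_\gamma\big(1-1/o(\gamma)\big)\Big).
\end{equation}

\begin{prop}\label{P:cyc}
\noindent
\begin{enumerate}[(i)]
\item\label{cyc1} Let $\tau$ have non-negative coefficients, involve a generator of $H$, and satisfy $\sum\tau_\gamma\gamma=0$. Then for any $h\geq 0$ there is an action of type $\tau$ with quotient of genus $h$.
\item\label{cyc2} Consider two actions with the same genus and type, each with $k$ ordered marked points fixed by $H$, where $2g-2+k>0$. If corresponding marked points have the same monodromy, then the two actions lie in the same connected component of the stack of $k$-pointed curves with $H$-action.
\item\label{cyc3} Let $H$ act on a stable pointed curve of compact type, preserving each component and acting faithfully on it. Assume that at each node the characters of the two tangent lines are inverse to each other. Then there is an equivariant smoothing. Its type is the sum of the types of the components, with the contributions of the branches of the nodes removed.
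\end{enumerate}
\end{prop}
\begin{proof}
Part \eqref{cyc1} is Riemann's existence theorem. Part \eqref{cyc2} follows from the connectedness of Teichm\"uller space and from Nielsen's theorem that genus and type determine the action up to oriented homeomorphism, see \cite{Nie37} or \cite[\S 2]{Cat12}. The marked points can be matched because a half twist exchanging two branch points with equal monodromy lifts to the cover. For part \eqref{cyc3}, linearize the action on the Kuranishi space. Its tangent space maps equivariantly onto the product of the smoothing lines of the nodes, on which $H$ acts trivially. Hence the fixed locus contains smooth curves. In the local model $uv=s$ of a node the action is free for $s\neq 0$, and this gives the type.
\end{proof}

\subsection{Line bundles on $\cM_g$}\label{SS:lb}

We write $d_\pi(-)$ for the determinant of cohomology and $\langle-,-\rangle$ for the Deligne pairing (see \cite[Chap. XIII]{ACG11}). The Hodge line bundle is $\lambda=d_\pi(\cO)$, and Mumford's formula reads $\lambda^{12}\cong\langle\omega,\omega\rangle$. For $g\geq 3$ the group $\Pic(\cM_g)$ is freely generated by $\lambda$ \cite{AC87}, and every section of the relative Picard scheme of $\cC_g\to\cM_g$ is a power of $\omega$ \cite{Mes87}.

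For $g\geq 3$ the coarse space of $\cM_g$ has a projective compactification (Satake's) whose boundary has codimension at least two. Cutting it with general hypersurfaces through two given points, and passing to a finite cover, we see that any two curves of genus $g$ are fibers of one smooth family over a projective curve.

\section{Local monodromy}\label{S:mon}

In this section, we show that a fiberwise semistable bundle has trivial local monodromy at suitable involutions. We fix $r\geq 1$ and we set
\begin{equation}\label{E:const}
M:=4\cdot(10^r)!,\qquad N_0:=2M\prod_{p\mid M}n_p,
\end{equation}
where $n_p$ is the smallest power of the prime $p$ such that $n_p\geq rM$.

\begin{teo}\label{T:mon}
There is an integer $N_1$, depending only on $r$, with the following property. Let $g>1$ satisfy $g\equiv 1\bmod N_1$. Let $E$ be a vector bundle of rank $r$ and degree zero on $\cC_g$ that is semistable on all Galois covers of $\bbP^1$. If $\sigma$ is an involution of a curve $C$ of genus $g$ whose number of fixed points is divisible by $N_0$, then $\sigma$ acts trivially on $E_{C,x}$ for every fixed point $x$.
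\end{teo}

\subsection{Periodicity}\label{SS:period}

In this subsection $g\geq 2$ is arbitrary and $E$ is any vector bundle of rank $r$ on $\cC_g$. Let $m>1$ be a divisor of $M$ and let $H=\bbZ/m$. A \emph{pointed action} is a faithful action of $H$ on a curve $C$ together with a point $x$ of monodromy $1\in H$. We call a type $\tau$ \emph{realizable} if it is the type of a pointed action in genus $g$. By Proposition \ref{P:cyc}\eqref{cyc2}, the class of $E_{C,x}$ in the representation ring $R(H)$ then depends only on $\tau$. We denote it by $\chi(\tau)$.

\begin{lem}\label{L:move}
Let $\gamma\in H$, let $p$ be a prime dividing $o(\gamma)$, let $q$ be the largest power of $p$ dividing $o(\gamma)$, and set $n:=n_p$. Let $\tau$ be a realizable type such that $\tau-2qn[\gamma]-mn[1]$ has non-negative coefficients. Then the type
$$\tau':=\tau-2qn[\gamma]+2n[q\gamma]$$
is realizable, and $\chi(\tau')=\chi(\tau)$.
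\end{lem}
\begin{proof}
Extend $E$ to a coherent sheaf on $\ov\cM_{g,1}$. This stack is smooth, so the extension is a perfect complex. If a finite group $K$ acts on a stable pointed curve $(X,x)$ of genus $g$, the derived fiber of this complex defines a class $\chi(X)\in R(K)$. The class is constant in connected $K$-equivariant families, because each isotypic part of a perfect complex has locally constant Euler characteristic.

Let $H'\subset H$ be the subgroup of elements of order prime to $p$, and let $a\mapsto a'$ be the projection $H\to H'$. Let $p^b$ be the smallest power of $p$ that is greater than $r$.

\noindent\fbox{Step I: two stable curves.}
Choose $0\leq l<m$ such that $l+1+2q\gamma=0$ in $H$. Let $h$ be the genus of the quotient for a pointed action of type $\tau$ in genus $g$. Proposition \ref{P:cyc}\eqref{cyc1} gives three curves with $H$-action:
$$
\begin{array}{c|c|c}
 & \text{type} & \text{genus of the quotient}\\ \hline
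T & (l+1)[1]+2q[\gamma] & 0\\
T' & (l+1)[1]+2[q\gamma] & q-1\\
Y & \tau-2qn[\gamma]-ln[1]+n[-1] & h
\end{array}
$$
Mark a point of monodromy $1$ on $T$ and on $T'$. On $Y$, mark a point $x$ of monodromy $1$ and $n$ further points $x_1,\ldots,x_n$ of monodromy $-1$.

By \eqref{E:RH}, the curves $T$ and $T'$ have the same genus, which is at least $q-1\geq 1$. They also have the same type as $H'$-curves. Indeed, on each of them the points with non-trivial $H'$-stabilizer are among $l+1$ points of $H$-monodromy $1$ and $2qm/o(\gamma)$ further points of $H'$-monodromy $q\gamma$.

Let $X$ (resp., $X'$) be obtained by attaching a copy of $T$ (resp., $T'$) to each $x_i$. Then $(X,x)$ and $(X',x)$ are stable curves of the same genus. The group $K:=H\times H^n$ acts on both, the first factor on $Y$ and the others on the $n$ tails. Consider the homomorphisms
$$\delta,\delta':H\to K,\qquad \delta(a)=(a;a,\ldots,a),\qquad\delta'(a)=(a;a',\ldots,a').$$
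By Proposition \ref{P:cyc}\eqref{cyc3}, the action of $H$ on $X$ via $\delta$ smooths to a pointed action of type $\tau$ with quotient of genus $h$. So $X$ and $X'$ have genus $g$. In the same way, $X'$ smooths to a pointed action of type $\tau'$. Therefore $\tau'$ is realizable and
\begin{equation}\label{E:delta}
\chi(\tau)=\delta^*\chi(X),\qquad \chi(\tau')=\delta^*\chi(X').
\end{equation}
On the other hand, by Proposition \ref{P:cyc}\eqref{cyc2} we can deform $T$ to $T'$ through pointed $H'$-curves. Doing this on all the tails gives
\begin{equation}\label{E:delta'}
\delta'^*\chi(X)=\delta'^*\chi(X').
\end{equation}

\noindent\fbox{Step II: a congruence.}
We claim that $\delta^*\chi(X)\equiv\delta'^*\chi(X)$ modulo $p^bR(H)$, and similarly for $X'$.

By Proposition \ref{P:cyc}\eqref{cyc2}, we can deform $(Y,x,x_1,\ldots,x_n)$ equivariantly to $(Y,x,x_2,\ldots,x_n,x_1)$. Hence the multiplicity in $\chi(X)$ of a character $\phi=(\phi_0;\phi_1,\ldots,\phi_n)$ of $K$ is invariant under cyclic permutations of $\phi_1,\ldots,\phi_n$. The characters $\delta^*\phi$ and $\delta'^*\phi$ are also invariant. The orbits of the cyclic permutations have cardinality a power of $p$. So an orbit of cardinality greater than $r$ contributes a multiple of $p^b$ to both sides.

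Suppose that the orbit of $\phi$ has cardinality $e\leq r$. Then the sequence $\phi_1,\ldots,\phi_n$ has period $e$, and the product $\phi_1\cdots\phi_n$ is an $(n/e)$-th power. Since $n/e$ is a power of $p$ and $n/e\geq m$, this product is trivial on the $p$-part of $H$. Hence $\delta^*\phi=\delta'^*\phi$, and the claim follows.

\noindent\fbox{Step III: conclusion.}
From \eqref{E:delta}, \eqref{E:delta'} and Step II we get $\chi(\tau)\equiv\chi(\tau')$ modulo $p^b$. Both are classes of representations of dimension $r$, so their multiplicities lie between $0$ and $r<p^b$. Thus they are equal.
\end{proof}

We call a type, or an action, \emph{divisible} if all the numbers $\tau_\gamma$ are multiples of $N_0$.

\begin{prop}\label{P:period}
The class $\chi(\tau)$ is the same for all the divisible realizable types $\tau$ of $\bbZ/m$.
\end{prop}
\begin{proof}
Such a type is the sum of $N_0[1]$ and of further blocks of the form $N_0[\gamma]$. It is enough to show that one of these further blocks can be removed without affecting realizability or $\chi$. Write $o(\gamma)=q_1\cdots q_s$, where the $q_j$ are powers of distinct primes $p_j$. By \eqref{E:const}, the integer $N_0/(q_1\cdots q_{j-1})$ is a multiple of $2q_jn_{p_j}$, and $N_0\geq mn_{p_j}$. So repeated applications of Lemma \ref{L:move} replace the block successively by
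$$\frac{N_0}{q_1}[q_1\gamma],\quad \frac{N_0}{q_1q_2}[q_1q_2\gamma],\quad\ldots,\quad\frac{N_0}{o(\gamma)}[0]=0. \qedhere$$
\end{proof}

\subsection{Covers of the line with four branch points}\label{SS:four}

For a divisor $m$ of $M$ that is a multiple of $4$, consider a cocompact Fuchsian group
$$\Gamma_m=\langle\sigma_1,\ldots,\sigma_4 \mid \sigma_1^2=\sigma_2^m=\sigma_3^m=\sigma_4^m=\sigma_1\sigma_2\sigma_3\sigma_4=1\rangle,$$
where $\sigma_i$ is the rotation of angle $2\pi/o(\sigma_i)$ about a point $z_i\in\bbH$.

\begin{lem}\label{L:four}
There is an integer $L_m$ such that, for every $g>1$ with $g\equiv 1\bmod L_m$, the group $\Gamma_m$ has a torsion-free normal subgroup $\Pi$ of finite index for which $\bbH/\Pi$ has genus $g$ and the action of each $\langle\sigma_i\rangle$ on $\bbH/\Pi$ is divisible.
\end{lem}
\begin{proof}
Since $m$ is even, $\Gamma_m$ surjects onto the infinite dihedral group: send $\sigma_1,\sigma_2$ to $z\mapsto -z$ and $\sigma_3,\sigma_4$ to $z\mapsto 1-z$. Choose a torsion-free normal subgroup $\Pi_0$ of finite index that maps to the translations, and let $C_0=\bbH/\Pi_0$ have genus $g_0\geq 2$. For a prime $\ell\geq 3$, let $C_1=\bbH/\Pi_1$ be the cover of $C_0$ with group $H_1(C_0,\bbZ/\ell)$, and let $g_1$ be its genus.

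A power $\gamma\neq 1$ of $\sigma_i$ acts non-trivially on $H_1(C_0,\bbZ/\ell)$ by Serre's lemma. The fixed points of $\gamma$ in a fiber of $C_1\to C_0$, if any, form a torsor under the $\gamma$-invariants of this group. So $\gamma$ has $O(\ell^{2g_0-1})$ fixed points on $C_1$, whereas $g_1-1=\ell^{2g_0}(g_0-1)$. By the Riemann-Hurwitz formula, we can fix $\ell$ so large that each $C_1/\langle\sigma_i\rangle$ has positive genus. Then $\sigma_i$ fixes a primitive vector $v_i$ of $\Lambda:=H_1(C_1,\bbZ)$.

The map to the dihedral group gives a surjection $\varphi:\Lambda\to\bbZ$ that is $\Gamma_m$-invariant up to sign. For $t\geq 1$, let $\Pi\subset\Pi_1$ be the inverse image of the $\Gamma_m$-invariant sublattice $mN_0\cdot\varphi^{-1}(t\bbZ)\subset\Lambda$. Then $\Pi$ is normal in $\Gamma_m$, and $\bbH/\Pi$ has genus $1+tL_m$, where $L_m:=(g_1-1)(mN_0)^{2g_1}$.

The class of $v_i$ in $\Pi_1/\Pi$ has order divisible by $mN_0$. It generates a group that acts freely on $\bbH/\Pi$ and commutes with $\sigma_i$. Hence the number of points with a given non-zero $\langle\sigma_i\rangle$-monodromy is divisible by $mN_0$. These points form $\langle\sigma_i\rangle$-orbits whose common cardinality divides $m$, so the number of orbits is divisible by $N_0$.
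\end{proof}

\begin{proof}[Proof of Theorem \ref{T:mon}]
Let $N_1$ be a common multiple of $MN_0$ and of all the $L_m$. By \eqref{E:RH} and Proposition \ref{P:cyc}\eqref{cyc1}, there is a pointed action $(C',x')$ of $\bbZ/M$ of type $N_0[1]$ in genus $g$. Let $A$ be the action of $1\in\bbZ/M$ on $E_{C',x'}$. The restriction of this pointed action to the subgroup of order $m>1$, with generator $M/m$, again has type $N_0[1]$. So Proposition \ref{P:period} gives:
\begin{itemize}
\item[$(*)$] in every divisible pointed action of $\bbZ/m$ in genus $g$, with $m\mid M$, the generator acts on the fiber of $E$ by a conjugate of $A^{M/m}$.
\end{itemize}
In particular, it is enough to prove that $A^{M/2}=1$.

Let $\exp(2\pi i\theta_1),\ldots,\exp(2\pi i\theta_r)$ be the eigenvalues of $A$. By Dirichlet's theorem, there is an integer $1\leq d\leq 10^r$ such that each $d\theta_j$ is within $1/10$ of an integer. Then the eigenvalues of $A^d$ are at distance at most $2\pi/10<2/3$ from $1$. The integer $m:=M/d$ is a multiple of $4$.

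Take $\Pi\subset\Gamma_m$ as in Lemma \ref{L:four}. The curve $\bbH/\Pi$ is a Galois cover of $\bbP^1$, so $E$ is semistable on it. Lemma \ref{L:NS} and $(*)$ give a homomorphism $\rho:\Gamma_m\to\mathrm U(r)$ such that $\rho(\sigma_1)$ is conjugate to $A^{M/2}$, while $\rho(\sigma_2)$, $\rho(\sigma_3)$ and $\rho(\sigma_4)$ are conjugate to $A^d$. In the operator norm,
$$\|\rho(\sigma_1)-1\|=\|\rho(\sigma_2\sigma_3\sigma_4)-1\|\leq\sum_{i=2}^4\|\rho(\sigma_i)-1\|<2.$$
So $-1$ is not an eigenvalue of $\rho(\sigma_1)$. Since $\rho(\sigma_1)^2=1$, we get $\rho(\sigma_1)=1$.
\end{proof}

\section{The Hodge bundle on Galois covers of the line}\label{S:Hodge}

In this section, we construct a family of Galois covers of $\bbP^1$ on which $\lambda$ has infinite order.

\begin{teo}\label{T:Hodge}
Let $n\geq 2$ be even, let $t\geq 1$ and let $g=1+4n^6(t+1)$. There is a morphism $\cZ'\to\cM_g$, with $\cZ'$ a reduced Deligne-Mumford stack of finite type, such that:
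\begin{enumerate}
\item\label{Hodge1} the pull-back of $\lambda$ has infinite order in $\Pic(\cZ')$;
\item\label{Hodge2} every curve parametrized by $\cZ'$ is a Galois cover of $\bbP^1$ with ramification indices at most $2$;
\item\label{Hodge3} if $4\mid n$, the number of fixed points of each involution in the Galois group of this cover is divisible by $n/4$.
\end{enumerate}
\end{teo}

\subsection{Genus three}

A \emph{Klein group} of a curve $C$ of genus $3$ is a subgroup $V\cong(\bbZ/2)^2$ of $\Aut(C)$ each of whose involutions has four fixed points. Then $C/V\cong\bbP^1$, and there are six branch points, divided into three pairs by their monodromy. Let $\cN$ be the stack of pairs $(C,D)$, where $C$ has genus $3$ and $D\subset C$ is a reduced divisor of degree $8t$. Let $\cZ\subset\cN$ be the locus where $D$ is a union of free orbits of some Klein group of $C$. This locus is closed, because subgroups of $\Aut(C,D)$ are parametrized by a stack that is finite over $\cN$, on which our conditions are open and closed. We give $\cZ$ the reduced structure.

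A curve can have several Klein groups, and the proof of the next Proposition exploits this.

\begin{prop}\label{P:Ciani}
The Hodge bundle has infinite order in $\Pic(\cZ)$.
\end{prop}
\begin{proof}
Let $u$ be a nowhere vanishing section of $\lambda^w$ on $\cZ$. We have to show that $w=0$.

We will use the Ciani quartics (see e.g., \cite{LR08}). For a symmetric $3\times 3$ matrix $Q$, viewed as a quadratic form, let $C_Q\subset\bbP^2$ be defined by $Q(x^2,y^2,z^2)=0$. Let $X(Q)$ be the product of the diagonal entries of $Q$, and let $Y(Q)$ be the product of its three principal $2\times 2$ minors. If $X(Q)Y(Q)\det Q\neq 0$, then $C_Q$ is smooth and the sign changes of the coordinates form a Klein group $V$. In particular, for general $(p,q)\in\bbC^2$, the quartic
\begin{equation}\label{E:D4}
x^4+y^4+z^4+2p\,x^2y^2+2q\,(x^2+y^2)z^2=0
\end{equation}
is a Ciani quartic in two ways. Its matrices before and after the substitution $(x,y)\mapsto(x+y,x-y)/\sqrt2$ are
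$$
Q=\begin{pmatrix}1&p&q\\p&1&q\\q&q&1\end{pmatrix},\qquad
Q'=\begin{pmatrix}\frac{1+p}2&\frac{3-p}2&q\\[2pt] \frac{3-p}2&\frac{1+p}2&q\\[2pt] q&q&1\end{pmatrix}.
$$
The second Klein group $V'$ is generated by $(x,y)\mapsto(y,x)$ and $(x,y)\mapsto(-x,-y)$. Together, $V$ and $V'$ generate a dihedral group $\Delta$ of order $8$.

\underline{Claim:} For a curve $C$ with a Klein group $V$, the vector $u(C,D)$ is the same for all the $D$ that are unions of free $V$-orbits.

Every pair $(C,V)$ is the $(\bbZ/2)^2$-cover of $\bbP^1$ attached to three pairs $\{b_1,b_2\}$, $\{b_3,b_4\}$, $\{b_5,b_6\}$ of distinct points of $\mathbb A^1$. These covers form a family over an open subset of $\mathbb A^6$, on which we trivialize $\lambda$. The divisor $D$ is the inverse image of the zeros of a binary form $f$ of degree $2t$ with $\disc(f)\prod_i f(b_i,1)\neq 0$. Hence $u$ becomes an invertible function on an open subset of an affine space, and it must have the form
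$$u=c(b_1,\ldots,b_6)\cdot\disc(f)^a\prod_{i=1}^6f(b_i,1)^{e_i}.$$
Relabeling the $b_i$ compatibly with the partition into pairs does not change $(C,D)$, and these relabelings are transitive on the $b_i$. So all the $e_i$ are equal to one integer $e$. Since $u$ is invariant under scaling of $f$,
\begin{equation}\label{E:scale}
(4t-2)a+6e=0.
\end{equation}

Now let $C$ be the curve \eqref{E:D4} and let $R_0\in C$ be a point with $x=0$. Its stabilizer in $\Delta$ is generated by $x\mapsto -x$, which belongs to $V$ and not to $V'$. Let $R_s\in C$ be the point near $R_0$ with $x/z=s$. Let $D_s$ be the union of $\Delta\cdot R_s$ and of $t-1$ fixed free orbits of $\Delta$. We compute in two ways the order of $u(C,D_s)$ at $s=0$. In $C/V$, the image of $\Delta\cdot R_s$ consists of two points, which approach two different branch points to order $s^2$. So the order is $4e$. In $C/V'$, it consists of the images of $R_s$ and $R_{-s}$, which approach each other to order $s$, away from the branch points. So the order is $2a$. Thus $a=2e$, and \eqref{E:scale} gives $a=e=0$. This proves the Claim.

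We denote this common vector by $u(C,V)$. It is regular and nowhere zero in families over reduced bases, since $D$ can be chosen \'etale locally. Let $\Omega_Q$ be the wedge product of the three Poincar\'e residues on $C_Q$ with numerators $x,y,z$. It generates $\lambda$, and it is homogeneous of degree $-3$ in $Q$. The diagonal entries, the principal $2\times 2$ minors and the determinant are irreducible polynomials. Using the invariance under permutations and scaling, we get
$$u(C_Q,V)=c\cdot X(Q)^\alpha\, Y(Q)^\beta(\det Q)^\gamma\,\Omega_Q^w,\qquad w=\alpha+2\beta+\gamma,$$
for a constant $c\neq 0$ and integers $\alpha,\beta,\gamma$.

On the curve \eqref{E:D4} we can take $D$ to be $\Delta$-invariant, so $u(C,V)=u(C,V')$. The substitution above identifies $\Omega_Q$ and $\Omega_{Q'}$ up to a constant, and
$$
\begin{array}{c|c|c|c}
 & X & Y & \det\\ \hline
Q & 1 & (1-p^2)(1-q^2)^2 & (1-p)(1+p-2q^2)\\
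Q' & \frac14(1+p)^2 & -\frac12(1-p)(1+p-2q^2)^2 & -2(1-p)(1-q^2)
\end{array}
$$
Comparing the exponents of $1+p$ and of $1-q$ gives $\beta=2\alpha$ and $\gamma=2\beta$. Hence $(\beta,\gamma,w)=(2\alpha,4\alpha,9\alpha)$.

It remains to use a hyperelliptic curve. For $s$ near $0$, the equations
$$x^2+y^2+z^2=sv,\qquad v^2=x^4+y^4+z^4$$
define a smooth family of curves of genus $3$ in $\bbP(1,1,1,2)$, and the sign changes of $x,y,z$ form a Klein group on every fiber. For $s\neq 0$ the fiber is $C_{Q_s}$, where $Q_s=J-s^2I$ and all the entries of $J$ are $1$. The orders of $X(Q_s)$, $Y(Q_s)$ and $\det Q_s$ at $s=0$ are $0$, $6$ and $4$. Eliminating $v$, we see that the residues of the complete intersection are $\pm s$ times those of $C_{Q_s}$. So $s^3\Omega_{Q_s}$ generates $\lambda$ at $s=0$. The order of $u$ at $s=0$ is therefore $6\beta+4\gamma-3w=\alpha$. This order is zero, and hence $w=0$.
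\end{proof}

\subsection{Passing to higher genus}

For $(C,D)\in\cN$, let $A$ be the quotient of $H_1(C\setminus D,\bbZ/n)$ obtained by identifying all the small loops around the points of $D$ and requiring their common class to be killed by $2$. Since $n$ and $\deg D$ are even, there is an exact sequence
\begin{equation}\label{E:A}
0\to\bbZ/2\to A\to H_1(C,\bbZ/n)\to 0.
\end{equation}
Let $\phi:\wt C\to C$ be the associated Galois cover. It has degree $2n^6$ and ramification index $2$ along $D$, so its genus is $g=1+4n^6(t+1)$. The cover is determined by $(C,D)$ up to deck transformations. Hence these covers are parametrized by a gerbe $\cN'\to\cN$ with finite stabilizers, which comes with a morphism $\cN'\to\cM_g$. We set $\cZ':=\cZ\times_\cN\cN'$.

\begin{proof}[Proof of Theorem \ref{T:Hodge}]
Part \eqref{Hodge1}: we compute additively in $\Pic(\cZ')_\bbQ$. Let $\omega$ be the relative canonical bundle of the family of genus $3$ and set $\kappa:=\langle\omega,\omega\rangle$. On each fiber, $\omega^2$ and $\cO(D)$ are the pull-backs of $\cO(2)$ and $\cO(2t)$ from $C/V=\bbP^1$. Since $\cZ'$ is reduced, the seesaw principle gives $D=2t\omega+\pi^*\xi$ for some $\xi\in\Pic(\cZ')$. The divisor $D$ is \'etale over the base, so by adjunction
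$$0=\langle D,\omega+D\rangle=2t(2t+1)\kappa+4(4t+1)\xi.$$
The relative canonical class of the family of curves $\wt C$ is $\phi^*(\omega+D/2)$. By Mumford's formula, its Hodge class $\wt\lambda$ satisfies
$$12\wt\lambda=2n^6\big((t+1)^2\kappa+4(t+1)\xi\big)=2n^6\,\frac{(t+1)(3t+1)}{4t+1}\,\kappa.$$
The class $\kappa$ is twelve times the Hodge class in genus $3$. It is non-zero by Proposition \ref{P:Ciani}, because pull-back to a gerbe is injective on Picard groups.

Part \eqref{Hodge2}: let $V$ be a Klein group for which $D$ is a union of free orbits. The lifts of the elements of $V$ to $\wt C$ form a group $\wt V$ with $\wt C/\wt V=\bbP^1$. The covers $\wt C\to C$ and $C\to\bbP^1$ have ramification indices at most $2$, and $D$ avoids the ramification points of the second one. So the composition has ramification indices at most $2$.

Part \eqref{Hodge3}: let $\sigma\in\wt V$ be an involution. The quotient of $C$ by the image of $\sigma$ has genus $1$ or $3$, so $\sigma$ fixes a primitive vector of $H_1(C,\bbZ)$. Let $v\in A$ lift the class of this vector. By \eqref{E:A}, the element $2v$ commutes with $\sigma$ and has order divisible by $n/2$. The group that it generates acts on the fixed points of $\sigma$ with stabilizers of order at most $2$. So all its orbits have cardinality divisible by $n/4$.
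\end{proof}

\section{Vector bundle case}\label{S:vect}

In this section, we prove Theorem \ref{T:A} for vector bundles of degree zero. With $N_0$ and $N_1$ as in \S\ref{S:mon}, we set
$$N(r):=8(4N_0)^6N_1.$$

\begin{teo}\label{T:vect}
Let $g>1$ satisfy $g\equiv 1\bmod N(r)$. Let $E$ be a vector bundle on $\cC_g$, of degree zero and rank at most $r$, that is semistable on all Galois covers of $\bbP^1$. Then $E_C$ is unipotent for every curve $C$.
\end{teo}

We first need the equality case of Bogomolov's inequality on a fibered surface. The argument is a standard one, compare \cite{Mor98} and \cite[\S 5.3]{HL10}.

\begin{lem}\label{L:Bog}
Let $S\to B$ be a smooth family of curves over a projective curve, and let $E$ be a vector bundle on $S$ with $\ch_2(E)=0$. If $E$ is trivial on one fiber, then it is unipotent on all the fibers.
\end{lem}
\begin{proof}
We are free to make finite base changes. Let $F$ be the class of a fiber. By openness, $E$ is semistable of degree zero on the generic fiber. After a base change, a Jordan-H\"older filtration of the geometric generic fiber extends to a filtration of $E$ with torsion-free quotients $E_i$ of rank $r_i$. Each $E_i$ is stable of degree zero on the geometric generic fiber.

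Let $L$ be an ample class. A subsheaf $E'\subset E_i$ of rank strictly between $0$ and $r_i$ has $c_1(E')\cdot F\leq -1$, and the numbers $c_1(E')\cdot L$ are bounded from above. So $E_i$ is slope stable with respect to $L+kF$ for $k\gg 0$. Bogomolov's inequality \cite[Thm. 3.4.1]{HL10} and the Hodge index theorem give
$$\ch_2(E_i)\leq\ch_2(E_i^{\vee\vee})\leq c_1(E_i)^2/2r_i\leq 0.$$
The left-hand sides add up to $\ch_2(E)=0$, so all these are equalities. Thus $E_i$ is locally free and $c_1(E_i)$ is numerically a rational multiple of $F$. After another base change, we can twist $E_i$ by a line bundle from $B$ so that $c_1$ becomes numerically trivial. The twisted bundle is again stable for a suitable polarization, and it has $\ch_2=0$. By Donaldson's theorem \cite{Don85} it is unitary flat.

On the fiber where $E$ is trivial, its degree zero subquotients $E_i$ are trivial. So the unitary representations are trivial on the fundamental group of that fiber. The image of this group in $\pi_1(S)$ is a normal subgroup, which is the same for all the fibers. Hence the $E_i$ are trivial on all the fibers.
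\end{proof}

\begin{prop}\label{P:rigid}
Let $g$ and $\cZ'\to\cM_g$ be as in Theorem \ref{T:Hodge}. Let $E$ be a vector bundle of degree zero and of any rank on $\cC_g$. Assume that, for each curve $C$ parametrized by $\cZ'$, the bundle $E_C$ is semistable and the involutions in the Galois group of $C\to\bbP^1$ act trivially on the fibers over their fixed points. Then $E_C$ is unipotent for every curve $C$ of genus $g$.
\end{prop}
\begin{proof}
For $C$ parametrized by $\cZ'$, the stabilizers in the Galois group have order at most $2$ and act trivially on the fibers. So $E_C$ descends to $\bbP^1$. The descended bundle is semistable of degree zero, hence trivial. Since $\cZ'$ is reduced, it follows that over $\cZ'$ we have $E=\pi^*W$ for a vector bundle $W$.

Let $k$ be the rank of $E$. By \S\ref{SS:lb}, there is an integer $w$ such that
\begin{equation}\label{E:height}
d_\pi(E)\otimes d_\pi(E^\vee)\otimes\lambda^{-2k}\cong\lambda^w\quad\text{on }\cM_g.
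\end{equation}
Since $d_\pi(\pi^*W)=(\det W)^{1-g}\otimes\lambda^k$, the left-hand side is trivial on $\cZ'$. Theorem \ref{T:Hodge}\eqref{Hodge1} gives $w=0$.

Given a curve $C$ of genus $g$, choose a smooth family $S\to B$ over a projective curve having among its fibers both $C$ and a curve parametrized by $\cZ'$ (see \S\ref{SS:lb}). By Grothendieck-Riemann-Roch, the degree of \eqref{E:height} on $B$ is $2\ch_2(E|_S)$. So $\ch_2(E|_S)=0$, and we conclude by Lemma \ref{L:Bog}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:vect}]
Adding a trivial summand, we may assume that $E$ has rank $r$. Set $n:=4N_0$. Since $8n^6$ divides $g-1$, we have $g=1+4n^6(t+1)$ for some $t\geq 1$. By Theorem \ref{T:Hodge}\eqref{Hodge3}, the number of fixed points of each involution considered in Proposition \ref{P:rigid} is divisible by $N_0$. By Theorem \ref{T:mon}, these involutions act trivially on the fibers over their fixed points. So Proposition \ref{P:rigid} applies.
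\end{proof}

The case $n=2$ of Theorem \ref{T:Hodge} gives the first part of Theorem \ref{T:D}. The second part is contained in the following special case of Proposition \ref{P:rigid}, since all the stabilizers act trivially on a bundle pulled back from the coarse space.

\begin{cor}\label{C:anyrank}
Assume that $g\equiv 1\bmod 256$ and $g>257$. Let $E$ be a vector bundle of degree zero on $\cC_g$ that is semistable on all Galois covers of $\bbP^1$. If the involutions of every $\Aut(C,x)$ act trivially on $E_{C,x}$, then $E$ is tautological. \qed
\end{cor}

\section{Reductive case}

We now pass from vector bundles to principal bundles, and then we discuss the hypotheses. In Theorem \ref{T:A}, the implications $(3)\Rightarrow(1)\Rightarrow(2)$ are obvious. The remaining one is the following

\begin{teo}\label{T:red}
Let $G$ be a reductive group of dimension at most $r$ and let $g>1$ satisfy $g\equiv 1\bmod N(r)$. A $G$-bundle $P$ on $\cC_g$ that is semistable on all Galois covers of $\bbP^1$ is tautological.
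\end{teo}
\begin{proof}
By \S\ref{SS:ss} and Theorem \ref{T:vect}, the bundle $\ad(P_C)$ is unipotent for every $C$. Hence $P_C$ is semistable and $\ad(\gr P_C)$ is trivial. Let $Z$ be the center of $G$ and let $\mathfrak g$ be its Lie algebra. The $G/Z$-bundle induced by $\gr P_C$ is a reduction of the trivial $\GL(\mathfrak g)$-bundle. It is therefore given by a morphism from $C$ to the affine variety $\GL(\mathfrak g)/(G/Z)$, which must be constant. So this $G/Z$-bundle is trivial, and $\gr P_C$ is induced by a $Z$-torsor $R_C$.

Let $\chi$ be a character of $Z$, and let $L_{\chi,C}$ be the line bundle associated with $R_C$ and $\chi$. Choose an irreducible representation $W$ of $G$ with central character $\chi$, and set $k:=\dim W$. Then $(P_W)_C$ is semistable with graded bundle $L_{\chi,C}^{\oplus k}$. The $k$-th roots of the line bundles $\det (P_W)_C$ form a finite \'etale cover of $\cM_g$. Among them, $L_{\chi,C}$ is the only root $L$ such that $\Hom(L,(P_W)_C)\neq 0$. By semicontinuity, the $L_{\chi,C}$ form a closed subset of this cover, with exactly one point in each fiber. Such a subset is a component of degree one, hence a section of the relative Picard scheme. By \S\ref{SS:lb}, there is an integer $\nu(\chi)$ such that $L_{\chi,C}\cong\omega_C^{\nu(\chi)}$ for all $C$.

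The map $\chi\mapsto\nu(\chi)$ is additive, so it is a cocharacter $\nu:\Gm\to Z$. A torsor on $C$ under a diagonalizable group is determined up to isomorphism by its associated line bundles. Therefore $\gr P_C\cong\omega_C^\nu$.
\end{proof}

\subsection{Consequences for vector bundles}

We denote by $\mathcal U_g(r,d)\to\cM_g$ the relative moduli space of stable bundles, i.e., the rigidification by $\Gm$ of the stack of pairs $(C,F)$ with $F$ stable of rank $r$ and degree $d$.

\begin{cor}\label{C:stable}
Let $r\geq 2$ and let $g>1$ satisfy $g\equiv 1\bmod N(r^2)$.
\begin{enumerate}[(i)]
\item\label{st1} The morphism $\mathcal U_g(r,d)\to\cM_g$ has no section.
\item\label{st2} A vector bundle of rank $r$ on $\cC_g$ with constant Harder-Narasimhan polygon has a filtration by subbundles with tautological quotients.
\end{enumerate}
\end{cor}
\begin{proof}
Part \eqref{st1}: the scalars act trivially on the traceless endomorphisms of the universal bundle. So a section gives a vector bundle of rank $r^2-1$ on $\cC_g$, whose restriction to each curve is the bundle of traceless endomorphisms of a stable bundle. This restriction is semistable of degree zero and has no non-zero sections. By Theorem \ref{T:vect} it is unipotent, which is a contradiction.

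Part \eqref{st2}: since $\cM_g$ is reduced, the Harder-Narasimhan filtrations of the fibers come from a filtration by subbundles on $\cC_g$ (see \cite{Nit11}). Apply Theorem \ref{T:red} to its quotients.
\end{proof}

\begin{cor}\label{C:etale}
Under the assumptions of Theorem \ref{T:C}, the bundle $E$ is tautological in every genus $g\geq 2$.
\end{cor}
\begin{proof}
Set $N:=N(r^2)$. Let $C$ have genus $g$ and let $f:C'\to C$ be any connected \'etale cover of degree $N$. The genus of $C'$ is congruent to $1$ modulo $N$. By Theorem \ref{T:red}, the bundle $f^*E_C$ is an iterated extension of $\omega_{C'}^a$, where the integer $a$ is the slope of $E_C$ divided by $2g-2$. Hence the unitary representation of $\pi_1(C)$ attached to $\gr(E_C)\otimes\omega_C^{-a}$ is trivial on every subgroup of index $N$. Each standard generator of $\pi_1(C)$ lies in the kernel of a surjection onto $\bbZ/N$. So the representation is trivial.
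\end{proof}

\subsection{Counterexamples}\label{SS:ex}

The following examples, in which $g\geq 3$, show that three natural strengthenings of Theorem \ref{T:A} are false.

\noindent\fbox{Large rank.}
The kernel of the evaluation map $\pi^*\pi_*\omega\to\omega$ has rank $g-1$ and slope $-2$, and it is semistable on every curve by Paranjape-Ramanan \cite{PR88}. It is not tautological, because $2g-2$ does not divide its slope.

\noindent\fbox{Rational sections.}
If $F$ is a semistable $\SL_2$-bundle, then $F\otimes\omega_C^2$ is globally generated, so $F$ is an extension of $\omega_C^2$ by $\omega_C^{-2}$. On the generic curve, these extensions form a vector space over the function field of $\cM_g$, and its rational points are Zariski dense. Hence there are fiberwise stable $\SL_2$-bundles over dense open substacks of $\cM_g$. So the analogue for $\SL_2$ of the \emph{strong} Franchetta conjecture fails.

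\noindent\fbox{Marked points.}
On the universal curve over $\cM_{g,3}$, let $E$ be the kernel of the map $\cO^{\oplus 2}\to\bigoplus_{i=1}^3\cO_{x_i}$ given by three pairwise independent constant linear forms. It has degree $-3$. A line subbundle of $E_C$ of degree at least $-1$ would lie in a constant line of $\cO_C^{\oplus 2}$, since $C$ is not rational. But at most one of the three forms vanishes on that line, so the subbundle would have degree at most $-2$. Hence $E$ is stable on every fiber.

\end{document}
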